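\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gm}{\GG_m}
\newcommand{\Ga}{\GG_a}
\newcommand{\Ech}{\check{E}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[A short proof of the Weil-Barsotti formula]
  {A short proof of the Weil-Barsotti formula for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Papanikolas and Ramachandran proved that the Weil-Barsotti formula
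  and the Cartier-Nishi biduality theorem have counterparts for
  Drinfeld modules.  We deduce both from division with remainder and
  one polynomial identity on the product of a Drinfeld module and its
  dual.  Read in the first variable the identity gives the formula,
  and read in the second it gives biduality.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{S:intro}

This paper gives a short and elementary proof of the duality theorem
for Drinfeld modules due to M.~A.~Papanikolas and N.~Ramachandran
\cite{pr}.

That theorem is modelled on two facts about an abelian variety $A$.
The dual $A^{\vee}$ classifies extensions of $A$ by $\Gm$
(Weil-Barsotti), and $A$ in turn classifies extensions of $A^{\vee}$
by $\Gm$ (Cartier-Nishi).  Both families of extensions come from one
object on $A \times A^{\vee}$, the Poincar\'e bundle, which is a
biextension in the sense of D.~Mumford \cite{mum}.  We borrow this
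idea.  For a Drinfeld module, where the Carlitz module replaces $\Gm$,
the corresponding object is just a pair of polynomials.

\begin{notation}
  Fix a field $K \supseteq \FF_q$ and an element $\theta \in K$.  The
  $\FF_q$-linear endomorphisms of $\Ga$ form the ring $K\{\tau\}$,
  where $\tau(x) = x^q$.  A $t$-module $G = (\Ga^d,\Phi)$ of dimension
  $d$ is the group $\Ga^d$ with an action of $\FF_q[t]$ in which $t$
  acts by a matrix $\Phi \in \Mat_d(K\{\tau\})$, and $t-\theta$ is
  nilpotent on $\Lie(G)$.  On $\Ga$ itself $t$ acts by $\theta$.  A
  Drinfeld module of rank $r \geq 1$ is a $t$-module $E = (\Ga,\Phi)$
  with
\begin{equation} \label{E:Phi}
  \Phi(x) = \theta x + a_1x^q + \dots + a_rx^{q^r}, \quad a_r \neq 0,
\end{equation}
  and the Carlitz module $C$ is given by $C(x) = \theta x + x^q$.

  For a commutative $K$-algebra $B$, let $\Ext^1_B(G,C)$ be the
  $\FF_q[t]$-module of classes of extensions of $G$ by $C$, as
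  $\FF_q[t]$-module schemes over $B$, which split once the action of
  $t$ is forgotten.  Over a field every extension of $t$-modules is of
  this kind (see \S\ref{S:Ext}).  We regard $\Ext^1(G,C)$ as the
  functor $B \mapsto \Ext^1_B(G,C)$, and we say that it is
  \emph{naturally} a $t$-module if a $t$-module represents it.  The
  classes whose extension of tangent spaces is trivial form a
  subfunctor $G^{\vee} \assign \Ext^1_0(G,C)$.
\end{notation}

\begin{theorem}[{Papanikolas-Ramachandran \cite[Thm.~1.1]{pr}}]
\label{T:WB}
Suppose that the Drinfeld module $E$ in \eqref{E:Phi} has rank
$r \geq 2$.
\begin{enumerate}
\item[(a)] $\Ext^1(E,C)$ is naturally an $r$-dimensional $t$-module,
  and there is an exact sequence of $t$-modules
\[
  0 \to E^{\vee} \to \Ext^1(E,C) \to \Ga \to 0.
\]
  The $t$-module $E^{\vee}$ is Taguchi's dual of $E$ \cite{tag}.  It
  is isomorphic to $\wedge^{r-1}E$ over $K(c)$, where
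  $c^{q-1} = (-1)^{r-1}a_r$.
\item[(b)] $\Ext^1(E^{\vee},C)$ is naturally an $r$-dimensional
  $t$-module, $(E^{\vee})^{\vee} \cong E$, and there is an exact
  sequence of $t$-modules
\[
  0 \to E \to \Ext^1(E^{\vee},C) \to \Ga^{r-1} \to 0.
\]
\item[(c)] If $F$ is another Drinfeld module of rank at least $2$,
  then pull-back along a morphism $\beta\colon E \to F$ is a morphism
  of $t$-modules $\beta^{\vee}\colon F^{\vee} \to E^{\vee}$.
\end{enumerate}
\end{theorem}

In \cite{pr} the field $K$ is perfect, which we do not need.  The
isomorphism with $\wedge^{r-1}E$ is quoted there from \cite{tag}
without a field of definition.  We name one because over $K$ itself
the assertion can fail (Remark~\ref{R:twist}).  All other maps in the
theorem are defined over $K$.

The case $r=2$ of (a) and (b) goes back to S.~S.~Woo \cite{woo}.  Most
of the work in \cite{pr} lies in (b).  There, biderivations on
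$E^{\vee}$ are brought to a normal form by a nested reduction with
several families of inner biderivations.  The reduction is then run
on each basis vector to find the matrix of $t$, in which $E$ appears
as the last diagonal entry.  D.~E.~K\k{e}dzierski and P.~Kraso\'n
\cite{kk1}, \cite{kk2} have carried this method to larger classes of
$t$-modules.

A second approach is due to L.~Taelman \cite{tae}.  Using the
classification of Dieudonn\'e $t$-modules, he identifies the points of
any abelian $t$-module with the extensions of its $t$-motive by
$K[t]$, and he recovers the sequence in (b) as a sequence of
$\FF_q[t]$-modules.  Q.~Gazda \cite{gaz} has recently proved that
identification directly and in greater generality; see also
\cite{gm}.  To reach Theorem~\ref{T:WB} from it, one must still pass
from $t$-modules to $t$-motives, identify the $t$-motive of
$E^{\vee}$, and compare two different extension groups of $t$-motives.

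Our proof needs neither the computation of the double dual nor these
comparisons.  The main observation is that \emph{the identity which
gives the action of $t$ in \textup{(a)} also gives it in
\textup{(b)}}, once the variable and the parameter are exchanged
(Lemma~\ref{L:PQ}).  Moreover, if the coordinates of $E^{\vee}$ are
listed backwards, one division lemma gives the normal forms for both
$E$ and $E^{\vee}$.  Part (c) is then Yoneda's lemma.

We set up extensions and prove the division lemma in \S\ref{S:Ext}.
In \S\ref{S:WB} we prove Theorem~\ref{T:WB}, apart from the statement
on $\wedge^{r-1}E$.  Exterior powers are defined through $t$-motives,
and we derive that statement from the same identity in \S\ref{S:Mot},
which ends with some remarks.

\section{Extensions and division with remainder} \label{S:Ext}

Throughout this section $G = (\Ga^d,\Phi)$ is a $t$-module such that
$t$ acts on $\Lie(G)$ by the scalar $\theta$.  We first recall the
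description of extensions by biderivations (see E.-U.~Gekeler
\cite{gek} and \cite[\S 2]{pr}), recording a biderivation by its value
at $t$.

An extension $0 \to C \to X \to G \to 0$ of $t$-modules over $K$
splits once $t$ is forgotten.  Indeed, the components $u_j$ of the
embedding $C \to X$ generate a left ideal of $K\{\tau\}$, which has a
generator $u$ by the Euclidean algorithm.  The group scheme $\ker u$
lies in the kernel of the embedding, so it is trivial and
$u \in K^{\times}$.  Hence $\sum w_ju_j = 1$ for some
$w_j \in K\{\tau\}$, and $(w_j)$ is a retraction of $X$ onto $C$.

Call the coordinates of $G$, in some order, $m_0, \dots, m_{d-1}$, and
continue the list by the rule
\[
  m_{n+d} \assign m_n^q, \quad n \geq 0.
\]
The $m_n$ form a basis of the $B$-module $M_B(G)$ of $\FF_q$-linear
polynomials on $G$ with coefficients in $B$.  The \emph{index} of a
non-zero $v = \sum b_nm_n$ is the largest $n$ with $b_n \neq 0$, and
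the \emph{linear part} of $v$ is $\sum_{n<d} b_nm_n$.  Define an
$\FF_q$-linear map $\partial\colon M_B(G) \to M_B(G)$ by
\[
  \partial u \assign u \circ \Phi - C \circ u
  = u \circ \Phi - \theta u - u^q.
\]
For $v \in M_B(G)$, let $[v]$ be the class of the extension
$G \times \Ga$ on which
\begin{equation} \label{E:Xv}
  t\,(z,w) = \bigl(\Phi(z),\ v(z) + C(w)\bigr).
\end{equation}

\begin{lemma} \label{L:Ext}
  The map $v \mapsto [v]$ identifies $M_B(G)/\partial M_B(G)$ with
  $\Ext^1_B(G,C)$, and $t[v] = [C \circ v]$.  The linear part of $v$
  depends only on $[v]$, and it vanishes exactly when
  $[v] \in G^{\vee}(B)$.
\end{lemma}

\begin{proof}
  A choice of splitting puts any extension in the form \eqref{E:Xv}.
  Equivalences have the form $(z,w) \mapsto (z,w+u(z))$, and such a
  map changes $v$ to $v + \partial u$.  The Baer sum adds the
  polynomials $v$, and push-out along $t\colon C \to C$ changes $v$ to
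  $C \circ v$.  Since $\Phi$ has linear part $\theta$, the linear part
  of $\partial u$ is zero.  Finally, the extension of tangent spaces
  is given by the linear terms of \eqref{E:Xv}.  It is trivial exactly
  when $t$ acts on it by $\theta$, that is, when $v$ has no linear
  part.
\end{proof}

For $d=1$ the next lemma is the reduction by degree in
\cite[\S 3]{pr}.  Monomials are also ordered by degree and then by
coordinate in the algorithm of K\k{e}dzierski, D.~Koellmer, and
Kraso\'n \cite{kkk}, under hypotheses which exclude $E^{\vee}$ when
$r \geq 3$.

\begin{lemma} \label{L:div}
  Suppose there is an $r > d$ such that $m_n \circ \Phi$ has index
  $n+r$ for $0 \leq n < d$.  Then each class in $\Ext^1_B(G,C)$ has a
  unique representative
\[
  b_0m_0 + \dots + b_{r-1}m_{r-1}, \quad b_n \in B,
\]
  and $G^{\vee}$ is defined by $b_0 = \dots = b_{d-1} = 0$.  Moreover,
  $\Ext^1(G,C)$ is naturally an $r$-dimensional $t$-module, and there
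  is an exact sequence of $t$-modules
\[
  0 \to G^{\vee} \to \Ext^1(G,C) \to \Ga^d \to 0.
\]
\end{lemma}

\begin{proof}
  Taking $q$-th powers, we see that for every $n \geq 0$ the leading
  term of $m_n \circ \Phi$ is $c_nm_{n+r}$ with $c_n \in K^{\times}$.
  As $d < r$, it follows that for $b \in B$,
\[
  \partial(bm_n) = bc_nm_{n+r} + (\text{terms of smaller index}).
\]
  Thus any leading term of index at least $r$ can be removed modulo
  $\partial M_B(G)$, which gives the representative.  It is unique
  because $\partial$ raises the index of every non-zero element by
  $r$.  Lemma~\ref{L:Ext} gives the equations of $G^{\vee}$.

  These representatives are compatible with change of $B$.  Hence
  $\Ga^r$ represents $\Ext^1(G,C)$, and by Yoneda's lemma $t$ acts
  through an $\FF_q$-linear endomorphism of $\Ga^r$.  Now
  $t[v] = [\theta v + v^q]$.  If $v$ has coefficients in
  $\varepsilon K$ with $\varepsilon^2 = 0$, then $v^q = 0$; so $t$
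  acts on the tangent space by $\theta$, and we have a $t$-module.
  Since $v^q$ never has a linear part, the projection to
  $(b_0, \dots, b_{d-1})$ is a morphism of $t$-modules onto $\Ga^d$,
  and its kernel is $G^{\vee}$.
\end{proof}

\section{The Weil-Barsotti formula and biduality} \label{S:WB}

Let $E$ be as in \eqref{E:Phi}, with $r \geq 2$.  Taguchi's dual
\cite[\S 5]{tag} is by definition the $t$-module
$\Ech = (\Ga^{r-1},\Psi)$, with coordinates $y = (y_1,\dots,y_{r-1})$,
given by
\begin{equation} \label{E:Psi}
  y_i \circ \Psi = \theta y_i - a_iy_0 + y_{i-1}^q
  \quad (1 \leq i \leq r-1),
  \qquad y_0 \assign a_r^{-1}y_{r-1}^q.
\end{equation}
Consider the following two polynomials on $E \times \Ech$:
\[
  P(x,y) \assign y_1x^q + \dots + y_{r-1}x^{q^{r-1}}, \qquad
  Q(x,y) \assign y_0x.
\]

\begin{lemma} \label{L:PQ}
We have
\begin{equation} \label{E:PQ}
  P(x,\Psi y) + Q(\Phi x,y) = C(P(x,y)) + C(Q(x,y)).
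\end{equation}
\end{lemma}

\begin{proof}
  Since $a_ry_0 = y_{r-1}^q$, the left-hand side is
\begin{multline*}
  \sum_{i=1}^{r-1} (\theta y_i - a_iy_0 + y_{i-1}^q)x^{q^i}
  + \theta y_0x + \sum_{i=1}^{r} a_iy_0x^{q^i} \\
  = \theta\sum_{i=0}^{r-1} y_ix^{q^i} + \sum_{i=1}^{r} y_{i-1}^qx^{q^i}
  = \theta(P+Q) + (P+Q)^q,
\end{multline*}
  and this is the right-hand side.
\end{proof}

As an identity in $x$, \eqref{E:PQ} repackages the computation by
which (a) is proved in \cite{pr}.  On $t$-torsion points it says that
$P+Q$ takes values in the $t$-torsion of $C$, as in Taguchi's Weil
pairing \cite[\S 5]{tag}.  Our contribution is to read it in $y$ as
well.

\begin{proof}[Proof of Theorem~\ref{T:WB}(a)]
  Lemma~\ref{L:div} applies to $E$, with $d=1$ and $m_n = x^{q^n}$.
  It gives the $t$-module $\Ext^1(E,C)$, the exact sequence, and an
  $\FF_q$-linear bijection
\[
  y \mapsto [P(\cdot,y)] : \Ech(B) \iso E^{\vee}(B),
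\]
  natural in $B$.  For fixed $y \in \Ech(B)$, identity \eqref{E:PQ}
  says that in $M_B(E)$,
\[
  C \circ P(\cdot,y) - P(\cdot,\Psi y) = \partial\, Q(\cdot,y).
\]
  So the bijection commutes with $t$, and $E^{\vee} \cong \Ech$.  The
  exterior power is treated in \S\ref{S:Mot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WB}(b)]
  Identify $E^{\vee}$ with $\Ech$, so that $d = r-1$, and take
\[
  (m_0, \dots, m_{r-2}) \assign (y_{r-1}, \dots, y_1).
\]
  Then $m_{r-1} = a_ry_0$, so $y_i$ has index $r-1-i$ for
  $0 \leq i \leq r-1$.  In \eqref{E:Psi} the term $y_{i-1}^q$ has
  index $(r-i)+(r-1) = (r-1-i)+r$, while $y_i$ and $y_0$ have index
  less than $r$.  Thus Lemma~\ref{L:div} applies to $\Ech$.  It shows
  that $\Ext^1(E^{\vee},C)$ is an $r$-dimensional $t$-module and an
  extension of $\Ga^{r-1}$ by $(E^{\vee})^{\vee}$.  As
  $Q(x,\cdot) = a_r^{-1}x\,m_{r-1}$, it also gives an $\FF_q$-linear
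  bijection
\[
  x \mapsto [Q(x,\cdot)] : E(B) \iso (E^{\vee})^{\vee}(B),
\]
  natural in $B$.  For fixed $x \in E(B)$, identity \eqref{E:PQ} says
  that in $M_B(\Ech)$,
\[
  C \circ Q(x,\cdot) - Q(\Phi x,\cdot) = \partial\, P(x,\cdot).
\]
  So the bijection commutes with $t$, and $(E^{\vee})^{\vee} \cong E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:WB}(c)]
  Pull-back along $\beta$ sends $[v]$ to $[v \circ \beta]$.  It is
  $\FF_q[t]$-linear and natural in $B$, and if $v$ has no linear part
  then neither has $v \circ \beta$.  By (a) and Yoneda's lemma it is a
  morphism of $t$-modules $F^{\vee} \to E^{\vee}$.
\end{proof}

\section{Exterior powers of $t$-motives} \label{S:Mot}

The $t$-motive of $G = (\Ga^d,\Phi)$, in the sense of G.~Anderson
\cite{and}, is $M_K(G)$ with the operators $tu = u \circ \Phi$ and
$\tau u = u^q$.  It determines $G$, because $\Phi$ is the matrix of
$t$ in a $K\{\tau\}$-basis.  Put $M \assign M_K(E)$ and
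$N \assign M_K(\Ech)$.  By definition $\wedge^{r-1}E$ is the
$t$-module whose $t$-motive is $\wedge^{r-1}_{K[t]}M$, with $\tau$
acting on every factor.  We compare this with $N$ by the usual
contraction.

\begin{proof}[End of the proof of Theorem~\ref{T:WB}(a)]
  On both $M$ and $N$ the operator $t$ raises the index by $r$, so in
  each case $m_0, \dots, m_{r-1}$ is a $K[t]$-basis.  Thus, writing
  $x_i \assign x^{q^i}$, we have bases $x_0, \dots, x_{r-1}$ of $M$
  and $y_0, \dots, y_{r-1}$ of $N$.  View \eqref{E:PQ} as an equality
  in $M \otimes_K N$.  Its image in $M \otimes_{K[t]} N$ is
\[
  \tau\omega = (t-\theta)\,\omega, \qquad
  \omega \assign \sum_{i=0}^{r-1} x_i \otimes y_i.
\]
  Put $\Delta \assign x_0 \wedge \dots \wedge x_{r-1}$ and
  $\alpha \assign (-1)^{r-1}a_r$.  From
  $\sum_{i=1}^r a_ix_i = (t-\theta)x_0$ we get
\[
  \tau\Delta = x_1 \wedge \dots \wedge x_r
  = \alpha^{-1}(t-\theta)\,\Delta.
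\]
  Define a $K[t]$-linear map $h\colon \wedge^{r-1}M \to N$ by
  $\eta \wedge \omega = \Delta \otimes h(\eta)$.  It is bijective,
  since it takes the standard basis to the elements $\pm y_i$.
  Applying $\tau$ to its definition and cancelling $t-\theta$ gives
  $h(\tau\eta) = \alpha^{-1}\tau h(\eta)$.  Hence, if
  $c^{q-1} = \alpha$, then $c^{-1}h$ commutes with $\tau$, and it is
  an isomorphism of $t$-motives over $K(c)$.
\end{proof}

This completes the proof of Theorem~\ref{T:WB}, which does not depend
on the remarks below.

\begin{remark} \label{R:twist}
  An extension of $K$ is needed in general.  Take $q=3$, $K = \FF_3$,
  and $\Phi = \theta + \tau + \tau^2$.  Then $\wedge^{1}E = E$, while
  $E^{\vee}$ is given by $\Psi = \theta - \tau + \tau^2$.  Here
  $K\{\tau\}$ is a commutative domain, so $u\Phi = \Psi u$ forces
  $u=0$.  On autoduality in rank $2$, see S.~Hattori \cite{hat}.
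\end{remark}

\begin{remark}
  The biduality is functorial: $(\beta^{\vee})^{\vee} = \beta$ for
  $\beta\colon E \to F$ as in (c).  To see this, let $\partial_x$ and
  $\partial_y$ be the operator $\partial$ in each of the two
  variables.  They commute, and \eqref{E:PQ} says
  $\partial_yP + \partial_xQ = 0$.  On $E \times \check{F}$ put
\[
  P' \assign P_F(\beta x,y) - P_E(x,\beta^{\vee}y), \qquad
  Q' \assign Q_F(\beta x,y) - Q_E(x,\beta^{\vee}y),
\]
  so that $\partial_yP' + \partial_xQ' = 0$.  The definition of
  $\beta^{\vee}$, with $B = K[y]$, gives $P' = \partial_xU$ for some
  $U \in M_B(E)$.  Since $\partial_x$ is injective over every
  $K$-algebra, $U$ is $\FF_q$-linear in $y$, and
  $Q' = -\partial_yU$.  Thus the pull-back of $[Q_E(x,\cdot)]$ along
  $\beta^{\vee}$ is $[Q_F(\beta x,\cdot)]$, as claimed.
\end{remark}

\begin{remark}
  The argument of \S\S\ref{S:Ext}--\ref{S:WB} also proves the
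  Weil-Barsotti formula and biduality of \cite{kk1}, where the $a_i$
  in \eqref{E:Phi} are $e \times e$ matrices and $a_r$ is invertible.
  Take $x$ to be a column and each $y_i$ a row, form $q$-th powers
  entrywise, and write $a_i$ and $a_r^{-1}$ on the right in
  \eqref{E:Psi}.  Then \eqref{E:PQ} holds by the same calculation.  In
  Lemma~\ref{L:div} each $m_n$ becomes a column of $e$ monomials, each
  $b_n$ a row, and each $c_n$ an element of $\GL_e(K)$, so that all
  dimensions are multiplied by $e$.
\end{remark}

\end{document}
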